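\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}{\mathfrak}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gs}{G_{\theta}}
\newcommand{\gt}{G^{\theta}}
\newcommand{\ct}{c_{\theta}}
\newcommand{\gamtt}{\widehat{\Gamma}_{\theta}}
\newcommand{\gam}{\Gamma_{\alpha}}
\newcommand{\xa}{X_{\alpha}}
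\newcommand{\ha}{H_{\alpha}}
\newcommand{\wM}{\widetilde{M}}

\title[A holonomy proof of the Prym--Narasimhan--Ramanan construction]{A holonomy proof of the Prym--Narasimhan--Ramanan construction of fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60; Secondary 53C07, 53C29}
\keywords{Principal bundle, moduli space, fixed point, holonomy, twisted equivariant bundle}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive complex Lie group with centre $Z$, and let $X$ be a compact Riemann surface. Barajas and Garc\'ia-Prada described the $G$-bundles fixed by a finite subgroup of $H^1(X,Z)$ in terms of twisted equivariant bundles on \'etale covers of $X$. We give a simpler proof of their result. A single equation for the holonomy of a connection expresses both that a bundle is fixed and that it has the required reduction of structure group. The relation with the \'etale covers then amounts to forgetting a framing.
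\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface. By a theorem of Narasimhan and Ramanan \cite{NR}, a stable vector bundle which is unchanged by tensoring with a line bundle $L$ of finite order is a direct image from the cyclic cover defined by $L$. Garc\'ia-Prada and Ramanan \cite{PR} studied the analogous cyclic actions on principal Higgs bundles by means of reductions of structure group. Barajas and Garc\'ia-Prada \cite{BG} treated principal bundles and arbitrary finite groups, and recovered the covers. They call the result the \textbf{Prym--Narasimhan--Ramanan construction}. Our purpose is to simplify its proof.

Let $G$ be a connected reductive complex Lie group with centre $Z$, and let $M(X,G)$ be the moduli space of polystable $G$-bundles, of all topological types. A finite subgroup $\Gamma$ of the group $H^1(X,Z)$ of holomorphic $Z$-bundles acts on it by $E\mapsto E\otimes\gamma$. To a homomorphism $\theta:\Gamma\to\Int(G)$ one attaches the group
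$$\gs:=\{g\in G\;:\;\theta_\gamma(g)g^{-1}\in Z\text{ for all }\gamma\in\Gamma\}$$
and the homomorphism
$$\ct:\gs\to\Hom(\Gamma,Z),\qquad \ct(g)(\gamma):=\theta_\gamma(g)g^{-1}.$$
The inclusion $\Gamma\subset H^1(X,Z)$ defines a $\Hom(\Gamma,Z)$-bundle $\Lambda$, which in \cite{BG} is also denoted by $\Gamma$. Let $M_\Gamma(X,\gs)$ be the moduli space of polystable $\gs$-bundles $F$ with $\ct(F)\cong\Lambda$. Let $\wM_\Gamma(X,\gs)$ be the set of points of $M(X,G)$ obtained from such bundles by extension of structure group. As in \cite[Section 3.5]{BG}, $M_*(X,G)$ is the locus of bundles which are stable and \textbf{simple}, the latter meaning $\Aut(E)=Z$. It is the smooth locus, apart from exceptions in low genus.

\vspace{5pt}
{\bf Theorem A} (Theorem \ref{th-A}). {\it The set $\wM_\Gamma(X,\gs)$ depends only on the conjugacy class $[\theta]\in\Hom(\Gamma,\Int(G))/\Int(G)$, and
$$M_*(X,G)^\Gamma\subset\bigcup_{[\theta]}\wM_\Gamma(X,\gs)\subset M(X,G)^\Gamma.$$
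The sets $M_*(X,G)\cap\wM_\Gamma(X,\gs)$ attached to distinct classes are disjoint.}
\vspace{5pt}

Write $\gt_0$ for the identity component of $\gs$, and $\gamtt:=\gs/\gt_0$. A connected component $\xa$ of a $\gamtt$-bundle $\alpha$ is an \'etale cover of $X$ with Galois group $\gam\le\gamtt$. The extension $\gs$ is described by an action $\tau$ of $\gamtt$ on $\gt_0$ and a 2-cocycle $c$. There is a moduli space $M(\xa,\gt_0,\gam,\tau,c)$ of polystable $(\tau,c)$-twisted $\gam$-equivariant $\gt_0$-bundles on $\xa$ --- see Section \ref{section-bundles}. The homomorphism $\ct$ factors through $\gamtt$, so $\alpha$ has an associated $\Hom(\Gamma,Z)$-bundle $q_\theta(\alpha)$.

\vspace{5pt}
{\bf Theorem B} (Theorem \ref{th-B}). {\it Let $Z_{\gamtt}(\gam)$ denote the centralizer of $\gam$ in $\gamtt$. Then
$$\bigsqcup_{q_\theta(\alpha)\cong\Lambda}M(\xa,\gt_0,\gam,\tau,c)/Z_{\gamtt}(\gam)\;\cong\; M_\Gamma(X,\gs).$$}

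Our proof of Theorem A rests on one equation. A polystable bundle $E$ has a canonical connection. If $\rho$ is its holonomy and $\chi_\gamma$ is the monodromy of $\gamma$, then $E\otimes\gamma$ has holonomy $\chi_\gamma\rho$. So $E$ is fixed when there are inner automorphisms $\theta_\gamma$ with
$$\theta_\gamma\circ\rho=\chi_\gamma\rho\qquad\text{for all }\gamma\in\Gamma.$$
Read as a condition on $\rho$, the same equation says that $\rho$ takes values in $\gs$ and that $\ct\circ\rho$ is the monodromy of $\Lambda$. Parallel transport then gives the reduction, which is polystable because it inherits the connection. If $E$ is simple, each $\theta_\gamma$ is unique. This makes $\theta$ a homomorphism and gives the disjointness.

Several steps of \cite[Section 3]{BG} thus become unnecessary: the morphism from $X$ to the affine quotient $\Hom(\Gamma,G/Z)/\!\!/G$, the two computations with \v Cech cocycles, and the comparisons of parabolic reductions for $E$, $E\otimes\gamma$ and $F$. No new input takes their place. We quote the Narasimhan--Seshadri--Ramanathan theorem and the existence of the moduli spaces, both of which are also quoted in \cite{BG}. The former is needed only to keep track of polystability --- see Remark \ref{remark-average}.

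For Theorem B we view a twisted equivariant bundle as a $\gs$-bundle $F$ with a chosen isomorphism $F/\gt_0\cong\alpha$. The centralizer is $\Aut(\alpha)$, so dividing by it forgets the choice. This replaces the cocycle formula for the action and the checks of well-definedness and injectivity in \cite[Section 2.2]{BG}, and it works in families.

The statements above are those of \cite{BG}, and the groups $\gs$ go back to \cite{PR}. Generalizations to Higgs bundles are given in \cite{thesis,BBG}. In \cite{PR,BBG} the fixed point theorems are proved for bundles and afterwards translated to representations, whereas we argue from the holonomy to the bundle. The use of uniqueness of intertwiners to produce $\theta$ is the familiar argument of Clifford theory. Lemma \ref{lemma-dictionary} is due to Barajas--Garc\'ia-Prada--Gothen--Mundet i Riera \cite{BGGM}, and Lemma \ref{lemma-parallel} is classical \cite{NS,AB}; we include their proofs. Framings are a standard device of non-abelian cohomology, and Olsson--Reppen--Tajakka \cite[Section 3.1]{ORT} use them in the same way for stacks of bundles.

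The paper has three further sections. Section \ref{section-bundles} contains the definitions and background, and Section \ref{section-fixed} the proofs of Theorems A and B. Section \ref{section-examples} explains, with examples, why $\wM_\Gamma(X,\gs)$ and $M_*(X,G)$ have to be understood as above.

\section{Holonomy, twisted equivariant bundles and stability}\label{section-bundles}

In this section $H$ is a reductive complex Lie group, possibly non-connected, with Lie algebra $\lie h$, identity component $H_0$ and finite group of components $Q$. Bundles, isomorphisms and reductions are holomorphic unless stated otherwise.

\subsection{Connections and holonomy}

By a \textbf{connection} on an $H$-bundle $F$ we mean a smooth connection whose horizontal spaces are complex subspaces. One always exists, by a partition of unity. Fix $x\in X$ and let $\Omega$ be the set of piecewise smooth loops at $x$. The \textbf{holonomy} at $e\in F_x$ is the map $\rho_e:\Omega\to H$ such that parallel transport along $\ell$ takes $e$ to $e\rho_e(\ell)$. It satisfies $\rho_{eg}=\Int_g^{-1}\circ\rho_e$. Parallel transport along paths from $x$ gives the following standard facts \cite[Chapter II]{KN}.
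\begin{itemize}
\item[(H1)] The extension of $F$ by a homomorphism $\varphi$ inherits a connection with holonomy $\varphi\circ\rho_e$.
\item[(H2)] Given connections on $F$ and $F'$, there is a parallel isomorphism $F\to F'$ sending $e$ to $e'g$ if and only if $\Int_g\circ\rho_e=\rho_{e'}$.
\item[(H3)] If $\rho_e$ takes values in a closed subgroup $H'$, the parallel translates of $eH'$ form a smooth reduction to $H'$, to which the connection restricts.
\end{itemize}
Since horizontal spaces are complex, the isomorphism in (H2) is holomorphic, and so is the reduction in (H3) when $H'$ is a complex subgroup.

\subsection{Non-connected groups and twisted actions}\label{section-twisted}

The map $\Aut(H_0)\to\Out(H_0)$ is split by the automorphisms that preserve a pinning. Hence $Q\to\Out(H_0)$ lifts to a homomorphism $\tau:Q\to\Aut(H_0)$. Given any lift, choose in each component $q$ an element $t_q$ inducing $\tau_q$, with $t_1=1$. The multiplication of $H=\bigsqcup_qH_0t_q$ is determined by the rules
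\begin{equation}\label{eq-rules}
g\,t_q=t_q\,\tau_q^{-1}(g),\qquad t_q\,t_{q'}=c(q,q')\,t_{qq'}\qquad(g\in H_0),
\end{equation}
the second of which defines a 2-cocycle $c$ with values in the centre of $H_0$.

Let $\alpha$ be a $Q$-bundle on $X$ and fix a connected component $\xa$. Let $\gam\le Q$ be the stabilizer of $\xa$, and $\ha\le H$ the preimage of $\gam$.

\begin{definition}
A \textbf{$(\tau,c)$-twisted $\gam$-equivariant $H_0$-bundle} is an $H_0$-bundle $B\to\xa$ with biholomorphisms $b\mapsto b\cdot q$, for $q\in\gam$, which cover the action on $\xa$ and satisfy
\begin{equation}\label{eq-twisted}
(bg)\cdot q=(b\cdot q)\,\tau_q^{-1}(g),\qquad (b\cdot q)\cdot q'=(b\,c(q,q'))\cdot(qq').
\end{equation}
A biholomorphism $B\to B'$ commuting with both actions is an \textbf{isomorphism} if it covers the identity of $\xa$, and a \textbf{$Z(\gam)$-isomorphism} if it covers a central element of $\gam$.
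\end{definition}

\begin{lemma}\label{lemma-dictionary}
A twisted equivariant bundle is the same as an $\ha$-bundle $B$ on $X$ with an isomorphism of $\gam$-bundles $B/H_0\cong\xa$. The $Z(\gam)$-isomorphisms are the isomorphisms of the underlying $\ha$-bundles.
\end{lemma}

\begin{proof}
In view of (\ref{eq-rules}), the identities (\ref{eq-twisted}) say that $b(gt_q):=(bg)\cdot q$ is an action of $\ha$. It is simply transitive on the fibres of $B\to X$, because $H_0$ is so on those of $B\to\xa$ and $\gam$ is so on those of $\xa\to X$. The last assertion holds because the automorphism group of the connected $\gam$-bundle $\xa$ is $Z(\gam)$.
\end{proof}

\subsection{Stability and Einstein connections}\label{section-stability}

By Lemma \ref{lemma-dictionary} the choice of $(\tau,c)$ is immaterial, so we take the pinned lift $\tau$. It preserves the Lie algebra $\lie k$ of a maximal compact subgroup $K<H$. Fix an invariant symmetric form $\langle\cdot,\cdot\rangle$ on $\lie h$ which is positive definite on $i\lie k$. For a non-zero $s\in i[\lie k,\lie k]$ fixed by $\tau(\gam)$, let $L_s$ be the centralizer of $s$ in $\ha$, and put
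$$P_s:=\{h\in\ha\;:\;e^{rs}he^{-rs}\text{ is bounded as }r\to+\infty\}.$$
A reduction $B_\sigma$ of an $\ha$-bundle $B$ to $P_s$ has degree $\deg(\sigma,s):=\frac{i}{2\pi}\int_X\langle s,R\rangle$, where $R$ is the curvature of any smooth connection on $B_\sigma$.

\begin{definition}\label{def-stability}
A connected $\ha$-bundle is \textbf{semistable} if all these degrees are non-negative, and \textbf{stable} if they are positive. It is \textbf{polystable} if it is semistable and each $B_\sigma$ of degree zero reduces further to $L_s$. An $H$-bundle has one of these properties if one of its connected components does, or equivalently all of them. For twisted equivariant bundles one uses instead the $\gam$-invariant reductions over $\xa$ to $P_s\cap H_0$ and $L_s\cap H_0$.
\end{definition}

These are the notions of \cite[Section 2.3]{BG}, where $s$ may also have a central component, whose contribution is subtracted. Lemma \ref{lemma-dictionary} respects them. Indeed, $t_q\in L_s$ for all $q\in\gam$. So the reductions to $P_s$ or $L_s$ over $X$ are the same submanifolds of $B$ as the invariant reductions over $\xa$, and the degrees differ by the factor $|\gam|$.

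A \textbf{moduli space} will mean a scheme which corepresents the functor of families of semistable objects, and whose points are the isomorphism classes of polystable ones. It exists, as a disjoint union of projective varieties, for connected groups \cite{R-moduli} and for twisted equivariant bundles \cite{B-moduli}. For non-connected groups its existence will follow from the proof of Theorem \ref{th-B}; see also \cite{ORT}.

Fix a K\"ahler form $\omega$ on $X$ of volume one. We call a connection on $F$ \textbf{Einstein} if its holonomy is relatively compact and its curvature, as an $\lie h$-valued form on $F$, is $-2\pi i\mu\,\omega$ for a locally constant function $\mu:F\to\lie h$. By (H3), the first condition says that it is the Chern connection of a smooth reduction to $K$. Both conditions pass to any reduction given by (H3).

\begin{theorem}[Narasimhan--Seshadri, Ramanathan]\label{th-NSR}
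An $H$-bundle is polystable if and only if it has an Einstein connection.
\end{theorem}

For connected $H$ see \cite{NS,R,AB}, and \cite[Theorem 2.24]{GGM} for this form of the definition. The non-connected case is treated by Biswas--G\'omez \cite{BiGo}. In the present formulation it is quoted in \cite[Section 2.3]{BG}, where it is credited to Garc\'ia-Prada--Gothen--Mundet i Riera.

\begin{remark}
For non-connected $H$, Theorems A and B use only the easy implication ``if'', whose usual proof we recall. Let $B$ be a component of an Einstein bundle, and $B_K$ a parallel reduction of it to $K\cap\ha$. Then $B_K\cap B_\sigma$ is a smooth $(K\cap L_s)$-bundle. Since $B_\sigma$ is holomorphic, the connection form restricts there to $A_0+\sum_{\lambda>0}(\beta_\lambda dz-\beta_\lambda^*d\bar z)$, with $A_0$ a $(K\cap L_s)$-connection and $[s,\beta_\lambda]=\lambda\beta_\lambda$. The Einstein curvature is central, hence orthogonal to $s$, so computing the degree with $A_0$ gives
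$$\deg(\sigma,s)=\frac1{2\pi}\int_X\sum_{\lambda>0}\lambda|\beta_\lambda|^2\,i\,dz\wedge d\bar z\ \ge 0.$$
In case of equality $B_K\cap B_\sigma$ is parallel, and generates a holomorphic reduction to $L_s$.
\end{remark}

\begin{lemma}\label{lemma-parallel}
If $H$ is connected, every isomorphism $h:E\to E'$ between $H$-bundles with Einstein connections is parallel.
\end{lemma}

\begin{proof}
The functions $\mu$ and $\mu'$ are constant, hence central by equivariance of the curvature. Let $V$ be an irreducible representation of $H$. The induced connection on the vector bundle $W:=E(V)^*\otimes E'(V)$ is unitary, and by Schur's lemma its curvature is a constant scalar multiple of $\omega$. As $E(V)\cong E'(V)$, we have $\deg W=0$, so $W$ is flat. In a local parallel unitary frame, the section of $W$ defined by $h$ has holomorphic components $h_j$, and $\partial_z\partial_{\bar z}|h|^2=\sum_j|h_j'|^2$. By the maximum principle $|h|^2$ is constant, so all $h'_j$ vanish. Apply this to the irreducible summands of a faithful representation.
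\end{proof}

\section{Fixed points and the holonomy equation}\label{section-fixed}

We return to the connected group $G$ and the finite subgroup $\Gamma\le H^1(X,Z)$.

\subsection{The action of \texorpdfstring{$\Gamma$}{Gamma} on holonomies}

The group $Z$ is the product of a torus and a finite group, and a line bundle of degree zero has a unique flat unitary connection. So each $\gamma\in\Gamma$ has a unique flat connection with relatively compact monodromy $\chi_\gamma:\pi_1(X,x)\to Z$. By uniqueness $\chi_{\gamma\gamma'}=\chi_\gamma\chi_{\gamma'}$. By definition, $\Lambda$ is the bundle with monodromy
$$\chi:\pi_1(X,x)\to\Hom(\Gamma,Z),\qquad\chi(\ell)(\gamma):=\chi_\gamma(\ell).$$
As $\Hom(\Gamma,Z)$ is finite and abelian, a $\Hom(\Gamma,Z)$-bundle is isomorphic to $\Lambda$ exactly when its monodromy is $\chi$.

Fix a point over $x$ in each $\gamma$, so that $e\in E_x$ determines $e_\gamma\in(E\otimes\gamma)_x$. By (H1), a connection on $E$ with holonomy $\rho$ at $e$ induces one on $E\otimes\gamma$ with holonomy $\chi_\gamma\rho$ at $e_\gamma$. If the first is Einstein then so is the second, since $\gamma$ is flat. In particular $\Gamma$ preserves polystability.

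Let $\theta:\Gamma\to\Int(G)$ be a homomorphism. For $g\in\gs$ the element $\theta_\gamma(g)g^{-1}$ is central, and therefore multiplicative in both $g$ and $\gamma$. So $\ct$ is a homomorphism to $\Hom(\Gamma,Z)$. Its kernel is the fixed subgroup of a finite group of automorphisms, which is reductive \cite[Chapter 3]{OV}. Hence $\gs$ is reductive.

For a map $\rho:\Omega\to G$, consider the \textbf{holonomy equation}
\begin{equation}\label{eq-star}
\theta_\gamma\circ\rho=\chi_\gamma\rho\qquad\text{for all }\gamma\in\Gamma.\tag{$*$}
\end{equation}
By the definitions of $\gs$ and $\ct$, it can be rewritten as
\begin{equation}\label{eq-star2}
\rho(\Omega)\subset\gs\qquad\text{and}\qquad\ct\circ\rho=\chi.\tag{$**$}
\end{equation}

\subsection{Fixed points and reductions of structure group}

\begin{proposition}\label{prop-key}
Let $E$ be a polystable $G$-bundle, and let $\rho$ be the holonomy of its Einstein connection at $e\in E_x$.
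\begin{enumerate}
\item There is an isomorphism $E\to E\otimes\gamma$ sending $e$ to $e_\gamma g$ if and only if $\Int_g\circ\rho=\chi_\gamma\rho$.
\item $E$ lies in $\wM_\Gamma(X,\gs)$ if and only if some conjugate of $\theta$ satisfies \eqref{eq-star}.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is (H2) combined with Lemma \ref{lemma-parallel}.

For (2), note that replacing $e$ by $eg$ has the same effect on \eqref{eq-star} as conjugating $\theta$ by $\Int_g$. So it suffices to show that \eqref{eq-star} holds if and only if $e$ lies on a polystable reduction $F\subset E$ to $\gs$ with $\ct(F)\cong\Lambda$.

If \eqref{eq-star} holds, then \eqref{eq-star2} and (H3) give a reduction $F\ni e$ to $\gs$. It inherits an Einstein connection, so it is polystable. By (H1) the monodromy of $\ct(F)$ is $\ct\circ\rho=\chi$.

Conversely, given $F$, choose any connection on it and extend it to $E$. Its holonomy at $e$ satisfies \eqref{eq-star2} by (H1), hence \eqref{eq-star}. Writing $\theta_\gamma=\Int_{g_\gamma}$, we get from (H2) isomorphisms $E\to E\otimes\gamma$ sending $e$ to $e_\gamma g_\gamma$. By (1), $\rho$ satisfies \eqref{eq-star} too.
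\end{proof}

\begin{theorem}\label{th-A}
The set $\wM_\Gamma(X,\gs)$ depends only on $[\theta]$ and is contained in $M(X,G)^\Gamma$. Each point of $M_*(X,G)^\Gamma$ lies in $\wM_\Gamma(X,\gs)$ for exactly one class $[\theta]$.
\end{theorem}

\begin{proof}
The first sentence is immediate from Proposition \ref{prop-key}. Let $E\in M_*(X,G)^\Gamma$ have holonomy $\rho$. Since $E$ is simple, part (1) with $\gamma=1$ shows that $\rho$ has trivial stabilizer in $\Int(G)$. Since $E$ is fixed, there is then exactly one $\theta_\gamma\in\Int(G)$ with $\theta_\gamma\circ\rho=\chi_\gamma\rho$, for each $\gamma$. Now
$$\theta_\gamma\theta_{\gamma'}\circ\rho=\theta_\gamma\circ(\chi_{\gamma'}\rho)=\chi_{\gamma'}\chi_\gamma\rho=\theta_{\gamma\gamma'}\circ\rho,$$
so $\theta$ is a homomorphism. It is the only solution of \eqref{eq-star}, and part (2) finishes the proof.
\end{proof}

\begin{remark}\label{remark-average}
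The reduction itself can be obtained without Theorem \ref{th-NSR}. Let $E$ be any simple bundle with isomorphisms $h_\gamma:E\to E\otimes\gamma$. They are unique up to $Z$, which preserves all connections. Hence tensoring with the flat bundle $\gamma$ and pulling back by $h_\gamma$ defines an affine action of $\Gamma$ on the space of connections on $E$. The barycentre of an orbit is a connection for which every isomorphism $E\to E\otimes\gamma$ is parallel. Apart from the polystability of $F$, this is the only property of the Einstein connection used above.
\end{remark}

\subsection{Framings and \'etale covers}

We apply Section \ref{section-twisted} to $H=\gs$, so that $H_0=\gt_0$ and $Q=\gamtt$.

\begin{theorem}\label{th-B}
Twisted equivariant bundles on $\xa$, with $Z(\gam)$-isomorphisms, form a category equivalent to that of $\ha$-bundles $B$ on $X$ with $B/H_0\cong\xa$, compatibly with (semi, poly)stability. Extension of structure group to $\gs$ induces an isomorphism
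$$\bigsqcup_{q_\theta(\alpha)\cong\Lambda}M(\xa,\gt_0,\gam,\tau,c)/Z_{\gamtt}(\gam)\xrightarrow{\ \sim\ } M_\Gamma(X,\gs).$$
Here $\alpha$ runs over isomorphism classes, and $z\in Z_{\gamtt}(\gam)$ acts by extension of structure group along $\Int_{t_z}:\ha\to\ha$.
\end{theorem}

\begin{proof}
The first sentence was proved in Lemma \ref{lemma-dictionary} and after Definition \ref{def-stability}. Say that an $H$-bundle $F$ has type $\alpha$ if $F/H_0\cong\alpha$. In that case $\ct(F)\cong q_\theta(\alpha)$, so we may treat one type at a time.

A \textbf{framing} of $F$ is an $H$-equivariant map $u:F\to\alpha$ over $X$, that is, an isomorphism $F/H_0\cong\alpha$. Since $\alpha=\xa\times^{\gam}Q$, the constructions
$$(F,u)\mapsto B:=u^{-1}(\xa),\qquad B\mapsto F:=B\times^{\ha}H$$
are inverse equivalences between framed bundles and twisted equivariant bundles, also in families. They respect the stability notions because $B$ is a component of $F$.

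The monodromy group of $\alpha$ at a point of $\xa$ is $\gam$. So by (H2), $\Aut(\alpha)$ is the centralizer $C:=Z_Q(\gam)$, with $z\in C$ acting by $yq\mapsto yzq$ for $y\in\xa$ and $q\in Q$. This group permutes the framings of a given $F$ simply transitively. Forgetting the framing is therefore a bijection from $C$-orbits of classes of framed bundles to classes of bundles of type $\alpha$. The framing $z\circ u$ selects the component $Bt_z^{-1}$. The map $b\mapsto bt_z^{-1}$ identifies it, over $\xa$, with $B$ carrying the action $(b,h)\mapsto b\,t_z^{-1}ht_z$. This is the stated action of $z$, and the theorem is proved on points.

It remains to compare the algebraic structures. For a family $\mathcal F$ on $X\times S$, the cover $\mathcal F/H_0$ is finite \'etale, so locally on $S$ it is pulled back from $X$. Hence the type is locally constant. Where it equals $\alpha$, the framings form a principal $C$-bundle $S'\to S$, over which the family is tautologically framed. Let $\Phi$ and $\Psi$ be the functors of framed and of unframed semistable families of type $\alpha$. A $C$-invariant morphism from $\Phi$ to a scheme $T$ assigns to $\mathcal F$ an invariant map $S'\to T$, that is, a map $S\to T$. So it factors uniquely through $\Psi$. With $M:=M(\xa,H_0,\gam,\tau,c)$ we obtain
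$$\Hom(\Psi,T)=\Hom(\Phi,T)^C=\Hom(M,T)^C=\Hom(M/C,T).$$
Thus $M/C$ is the moduli space of $H$-bundles of type $\alpha$.
\end{proof}

\section{Examples and comments on the statement}\label{section-examples}

\subsection{The domain of extension of structure group}

The set $\wM_\Gamma(X,\gs)$ consists of the extensions which are polystable. The full statement of Theorem \ref{th-NSR} tells us which these are.

\begin{proposition}\label{prop-extension}
Let $F$ be a polystable $\gs$-bundle, whose Einstein connection has curvature $-2\pi i\mu\,\omega$ on some connected component. Its extension $E$ to $G$ is polystable if and only if $\mu$ is central in the Lie algebra $\lie g$ of $G$.
\end{proposition}

\begin{proof}
If $\mu$ is central, the induced connection on $E$ is Einstein. In general, $\mu$ commutes with the holonomy and $i\mu$ is tangent to a compact subgroup. So $\ad\mu$ is diagonalizable on $\lie g$, and its $\lambda$-eigenspace gives a holomorphic direct summand of $E(\lie g)$ of slope $\lambda$. If $E$ is polystable, then $E(\lie g)$ has a flat unitary connection, and all its direct summands have degree zero. Hence $\ad\mu=0$.
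\end{proof}

The condition holds for the reductions constructed in Proposition \ref{prop-key}, but it is not automatic. Take $G=\SL(2,\C)\times\SL(3,\C)$, and let $\Gamma$ be generated by a non-trivial bundle $L$ for the centre of the first factor. Let $\theta_L$ be conjugation by $(\diag(i,-i),\diag(-1,-1,1))$. Then $\gs\cong N\times\GL(2,\C)$, where $N$ is the normalizer of the diagonal torus of $\SL(2,\C)$. As $H_1(X,\Z)$ is free, the monodromy of $L$ lifts to a subgroup $\Z/4\Z$ of $N$, giving a flat $N$-bundle $F_1$. If $V$ is a polystable vector bundle of rank two and non-zero degree, then $(F_1,V)$ lies in $M_\Gamma(X,\gs)$, while $V\oplus\det V^{-1}$ is unstable. So the statement in \cite[Section 3.5]{BG} that extension preserves polystability must be read with the proviso of Proposition \ref{prop-extension}.

\subsection{Smooth points which are not simple}

In low genus, $M_*(X,G)$ cannot be replaced in Theorem A by the whole smooth locus. Let $X$ have genus one and $G=\SL(4,\C)$, so that $M(X,G)\cong\mathbb P^3$. Let $\Gamma=\langle a,b\rangle$ be the group of 2-torsion line bundles, and $E=(\mathcal O\oplus a)\otimes(\mathcal O\oplus b)$. Put
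$$S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Conjugation by either of the pairs $(S\otimes1,\,1\otimes S)$ and $(S\otimes 1,\,D\otimes S)$ defines a homomorphism $\Gamma\to\Int(G)$ satisfying \eqref{eq-star} for the diagonal holonomy of $E$. The first pair commutes and the second anticommutes, so these homomorphisms are not conjugate. By Proposition \ref{prop-key}, the smooth point $E$ lies in $\wM_\Gamma(X,\gs)$ for two different classes $[\theta]$.

\end{document}
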